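\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{\mathbin{\wedge}}
\newcommand{\prf}{{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\vspace{1ex}}
\newcommand{\sg}{\stackrel{\sigma}{\sim}}
\newcommand{\mg}{\stackrel{\mu}{\sim}}

\newtheorem{thm}{\quad Theorem}
\newtheorem{lm}{\quad Lemma}
\newtheorem{prop}{\quad Proposition}

\title{Cayley graphs of R.\,Thompson's group $F$:\\ two-sided estimates for the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The density of a Cayley graph is the supremum of the average vertex degrees of
its finite subgraphs. For R.\,Thompson's group $F$ in the standard generators
$x_0$, $x_1$, Guba proved that it exceeds $3.5004$, and Prellberg raised this to
$3.50074$. By OpenAI's recent theorem that $F$ is non-amenable, the density is
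less than $4$, but that theorem gives no numerical bound.

We prove that the density lies strictly between $3.602$ and $3.9875$. The lower
estimate comes from a system of weights on binary forests. The upper estimate is
an explicit form of non-amenability, and its proof uses only elementary
inequalities. We also show that the Cheeger constant of $F$ in the generators
$x_0,\ldots,x_m$ lies between $(m+1)/160$ and $0.398\,m$ for all $m\ge1$.
\end{abstract}
\vspace{3ex}

The paper is arranged as follows. Section~\ref{prel} fixes notation for the group
$F$, isoperimetric constants and binary trees. In Section~\ref{forests} we recall
how marked forests lie in the Cayley graph and pass from sets of forests to
weighted families.

Section~\ref{dens} reviews the known estimates, states the main result
(Theorem~\ref{main}) and explains which ideas come from earlier work.

The next two sections are independent of each other. Section~\ref{weights}
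constructs the weights needed for the lower estimate. Section~\ref{colour}
constructs a colouring of trees needed for the upper estimate.

Theorem~\ref{main} is proved in Section~\ref{pf1}. In Section~\ref{pf2} we treat
the generating sets $\{x_0,\ldots,x_m\}$ (Theorem~\ref{many}) and list what
remains open.

\section{Preliminaries}
\label{prel}

\subsection{The group}

Thompson's group $F$ has the presentation
$$
\la\, x_0,x_1,x_2,\ldots\mid x_jx_i=x_ix_{j+1}\ (0\le i<j)\,\ra .
$$
In particular, $x_k=x_0^{-(k-1)}x_1x_0^{k-1}$ for $k\ge1$. Let $M$ be the
submonoid generated by all the $x_i$. Every element of $M$ has a unique
{\em normal form} $x_{i_1}\ldots x_{i_k}$ with $i_1\le\cdots\le i_k$, and
$F=MM^{-1}$. See~\cite{CFP,Gu25}.

\subsection{Density and isoperimetric constants}

We use left Cayley graphs: the edge labelled by $a$ that starts at $g$ ends at
$a^{-1}g$. Let $Y$ be a finite nonempty set of vertices. A directed edge starting
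in $Y$ is {\em internal} if it ends in $Y$ and {\em external} otherwise. The set
of external edges is denoted by $\partial_*Y$. Since $|aY|=|Y|$, the labels $a$
and $a^{-1}$ occur equally often in $\partial_*Y$. As in~\cite{Gu25}, we call
this the {\em symmetric property}.

For the generating set $\{x_0,\ldots,x_m\}$, where $m\ge1$, the {\em Cheeger
constant} is
$$
\iota_m=\inf_Y\frac{|\partial_*Y|}{|Y|}.
$$
The subgraph spanned by $Y$ has average degree $2(m+1)-|\partial_*Y|/|Y|$. The
supremum of these numbers, $2(m+1)-\iota_m$, is the {\em density} of the Cayley
graph.

\subsection{Trees and forests}

All trees are finite, rooted, ordered and binary. Thus a tree is either the
{\em trivial} tree $\bullet$, or has the form $T'\cat T''$, obtained by putting a
caret over trees $T'$ and $T''$. The {\em height} of a tree is the greatest depth
of its leaves. For a word $w$ in the letters $0$ (left) and $1$ (right), $T_w$
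denotes the subtree of $T$ rooted at the vertex with address $w$, if there is
such a vertex. So $T=(T_{00}\cat T_{01})\cat T_1$ whenever $T_{00}$ exists.

A {\em forest} $\Phi$ is a finite nonempty sequence of trees, and $|\Phi|$ is the
number of these trees. In a {\em marked} forest one of them carries a marker.

\section{Marked forests in the Cayley graph}
\label{forests}

The following description goes back to Belk and Brown~\cite{BB05}. We take it in
the form given in~\cite[Section 2]{Gu25}.

\begin{prop}
\label{rules}
For each $n$, the marked forests with $n$ leaves can be identified with distinct
vertices of the left Cayley graph of $F$ so that the following rules hold
whenever the operation described is possible.
\begin{itemize}
\item The edges labelled by $x_0$ and $x_0^{-1}$ move the marker one tree to the
left and to the right, respectively.
\item The edge labelled by $x_1$ replaces the marked tree $T'\cat T''$ by the two
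trees $T'$, $T''$ and marks $T'$. The edge labelled by $x_1^{-1}$ performs the
inverse operation.
\end{itemize}
\end{prop}

Consequently, if the marker is on the tree number $j$, then the edge labelled by
$x_k^{-1}$, where $k\ge1$, puts a caret over the trees number $j+k-1$ and $j+k$.

For an unmarked forest $\Phi$ and $1\le i<|\Phi|$, let $\Phi^i$ be the forest
obtained by putting a caret over the trees number $i$ and $i+1$. For a
nonnegative function $f$ on the set of unmarked forests, put
\begin{gather*}
Z(f)=\sum_\Phi f(\Phi),\qquad V(f)=\sum_\Phi|\Phi|f(\Phi),\\
S(f)=\sum_\Phi\sum_{1\le i<|\Phi|}\min\bigl(f(\Phi),f(\Phi^i)\bigr).
\end{gather*}
The usual level set argument gives the following.

\begin{lm}
\label{level}
If $V(f)<\infty$, then $\iota_mV(f)\le2m\bigl(V(f)-S(f)\bigr)+2m^2Z(f)$.
\end{lm}

\prf First let $f$ be the indicator of a set of forests with $n$ leaves. Marking
them in all possible ways gives a set $Y$ of $V(f)$ vertices. It has $Z(f)$
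external edges labelled by $x_0^{-1}$, or fewer. A pair $(\Phi,i)$ counted by
$S(f)$ gives an internal edge labelled by $x_k^{-1}$ provided $i\ge k$. So at
most $V(f)-S(f)+(k-1)Z(f)$ external edges have this label. Summing over
$1\le k\le m$ and using the symmetric property, we see that $|\partial_*Y|$ is at
most the right-hand side of the required inequality.

For general $f$, apply this to the set of forests with $n$ leaves on which $f>t$.
Then integrate over $t>0$ and sum over $n$.
\eop

\section{Estimates for the density}
\label{dens}

Consider the standard generators $x_0$, $x_1$. Guba~\cite{Gu04} showed that the
density is greater than $3$. Belk and Brown~\cite{BB05} obtained the lower bound
$3.5$ from forests whose trees have bounded height, and this was conjectured to
be the exact value. Guba~\cite[Theorem 1]{Gu25} disproved the conjecture. By
deleting certain vertices of small degree from the Belk--Brown sets, he reached
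$3.5004$. With a finer deletion rule, Prellberg~\cite{Pr26} reached $3.50074529$.

By F\o lner's criterion, the density is less than $4$ exactly when $F$ is
non-amenable. Non-amenability was proved by OpenAI~\cite{OAI} in September 2026;
see also the notes~\cite{KL,Ju}. These proofs start from a theorem of Benyamini
and Sternfeld~\cite{BS83}: the unit ball of an infinite-dimensional Hilbert space
has a Lipschitz self-map that moves every point by at least some fixed positive
distance. The constants of this map are left unspecified there, and we know of no
numerical upper bound below $4$ in the literature.

\begin{thm}
\label{main}
The density $\delta$ of the Cayley graph of $F$ in the generators $x_0$, $x_1$
satisfies
$$
3.602<\delta<3.9875 .
$$
In terms of the Cheeger constant, $\frac1{80}<\iota_1<0.398$.
\end{thm}

For the lower estimate we replace the Belk--Brown sets by weighted forests made
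of trees of two kinds, large and small. The weights are arranged so that removing
the top caret of a large tree never leads out of the family, up to a negligible
error. The whole loss comes from small trees, and it amounts to less than $0.199$
of all trees.

For the upper estimate we follow the scheme of~\cite{OAI}. A tree is coloured
recursively by a vector in a Hilbert space, computed from the average colour of
some separated subtrees. One then uses the fact that all pairs of separated
subtrees are equivalent under $F$. As in Kim and Lodha~\cite{KL}, we average over
only two subtrees and apply the parallelogram law. Our colouring enlarges a
function on an initial interval and reduces it further on. This device is borrowed
from known examples in the minimal displacement problem; see~\cite{GK,CG}. The
new ingredient is the inequality of Lemma~\ref{key}. It replaces both the
Lipschitz bound and the displacement bound, and its terms are connected by paths
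of length at most six in the Cayley graph. No theorem from these works is used in
the proof.

\section{Weights on trees}
\label{weights}

We begin with the distribution of small trees. For $0\le\kappa\le1$ put
$$
\varphi(\kappa)=\int_0^1\min(1,2\kappa t)\,dt=
\begin{cases}
\kappa,&\kappa\le\frac12,\\[2pt]
1-\frac1{4\kappa},&\kappa\ge\frac12.
\end{cases}
$$

\begin{lm}
\label{small}
For every $\eta>0$ there is a probability measure $\nu$ on trees such that, for
all $\kappa\in[0,1]$,
$$
\sum_{T',T''}\min\bigl(\nu(T'\cat T''),\,\kappa\,\nu(T')\nu(T'')\bigr)
\ge\varphi(\kappa)-\eta .
$$
\end{lm}

\prf Extend $\cat$ bilinearly to measures, and fix an integer $N\ge2/\eta$. We
define probability measures $\nu_1,\ldots,\nu_N$. Let $\nu_1$ be concentrated on
the trivial tree. For $i\ge2$ put
$$
L_i\rho=\frac1{2(i-1)}\sum_{j<i}(\rho\cat\nu_j+\nu_j\cat\rho),\qquad
\nu_i=\frac1N\sum_{k\ge0}\Bigl(1-\frac1N\Bigr)^kL_i^k\nu_1 .
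$$
The operator $L_i$ preserves probability measures, and
$\nu_i\ge(1-\frac1N)L_i\nu_i$. For $\nu=\frac1N\sum_i\nu_i$ we therefore have
$$
\nu\ge\Bigl(1-\frac1N\Bigr)\frac1N\sum_{i=2}^NL_i\nu_i,\qquad
\nu\cat\nu\ge\frac1N\sum_{i=2}^N\frac{2(i-1)}N\,L_i\nu_i .
$$
Hence the sum in the statement is at least
$$
\Bigl(1-\frac1N\Bigr)\frac1N\sum_{i=1}^N\min\Bigl(1,2\kappa\frac{i-1}N\Bigr)
\ge\Bigl(1-\frac1N\Bigr)\Bigl(\varphi(\kappa)-\frac1N\Bigr)
\ge\varphi(\kappa)-\frac2N .
$$
Here we used that a left Riemann sum of a nondecreasing function with values in
$[0,1]$ is within $1/N$ of its integral.
\eop

The weight of a large tree will depend on two real parameters, one for each of
its ends. For $s\in[0,1]$ put
$$
q=q(s)=\frac{1-s^2}2,\qquad b=b(s)=1-q=\frac{1+s^2}2 .
$$

\begin{lm}
\label{large}
Let $0<\tau\le1$, $0<\eta<1$, and let $\nu$ be a probability measure on trees.
There are nonnegative Borel functions $K_T$ on $[0,\tau]^2$, indexed by trees,
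such that
$$
\sum_TK_T(s,t)=\max(s,t),\qquad K_\bullet(s,t)=\eta\max(s,t),
$$
and for every $T=T'\cat T''$,
\begin{equation}
\label{split}
\begin{split}
K_T(s,t)\le{}&\int_0^\tau K_{T'}(s,x)K_{T''}(x,t)\,dx\\
&+q(s)\nu(T')K_{T''}(s,t)+q(t)K_{T'}(s,t)\nu(T'').
\end{split}
\end{equation}
\end{lm}

\prf Write $K(s,t)=\max(s,t)$. Start from $K_\bullet=\eta K$ and proceed by
induction on the height. For $T$ of height $h\ge1$, let $K_T(s,t)$ be the
right-hand side of~(\ref{split}) multiplied by $c_h(s,t)$. Here $c_h(s,t)$ is the
greatest number in $[0,1]$ for which the sum of $K_T(s,t)$ over all trees of
height at most $h$ does not exceed $K(s,t)$.

Let $Q=\sum_TK_T$, so that $Q\le K$. We have to prove that $Q=K$. At a point where
$Q<K$, all the $c_h$ equal $1$, and therefore
\begin{equation}
\label{fix}
Q(s,t)=\eta K(s,t)+\bigl(q(s)+q(t)\bigr)Q(s,t)+\int_0^\tau Q(s,x)Q(x,t)\,dx .
\end{equation}
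Suppose that $Q=K$ on $[0,e]^2$, as is the case for $e=0$. It is enough to deduce
the same for $e'=\min(\tau,e+\eta/2)$.

Fix $t\in(e,e']$ and note that $t^2-e^2\le\eta$. Let
$\theta=\inf_{s\le e}Q(s,t)/t\in[0,1]$. If $s\le e$ and $Q(s,t)<t$, then~(\ref{fix})
and the equality $\int_0^eK(s,x)\,dx=(s^2+e^2)/2$ give
$$
\frac{Q(s,t)}t\ge\eta+\theta\Bigl(1-\frac{t^2-e^2}2\Bigr)\ge\theta+\frac\eta2 .
$$
So $\theta\ge\min(1,\theta+\eta/2)$, which forces $\theta=1$. Thus $Q(s,t)=t$ for
all $s\le e$. In the same way $Q(t,s)=t$.

Now let $e<s\le t\le e'$ and suppose that $Q(s,t)<t$. By~(\ref{fix}) and the
previous paragraph,
$$
t^3>\frac{s^2+t^2}2\,Q(s,t)\ge\eta t+est\ge(\eta+e^2)t .
$$
This contradicts $t^2-e^2\le\eta$. The value $Q(t,s)$ is treated in the same way.
\eop

A run of $j$ consecutive small trees will receive the weight $w_j=w_j(s)$, where
$w_0=1$, $w_{j+1}=\kappa_jw_j$ and
$$
\kappa_0=\kappa_1=\kappa_2=q,\qquad\kappa_3=\tfrac12,\qquad
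\kappa_j=\tfrac47\quad(j\ge4).
$$
Observe that $\kappa_j\ge q$ for all $j$. Since $\sum_{j\ge4}w_j=\frac76q^3$,
$\sum_{j\ge4}jw_j=\frac{56}9q^3$ and $1-\varphi(\frac47)=\frac7{16}$, we get
\begin{align*}
W&=\sum_{j\ge0}w_j=1+q+q^2+\tfrac{13}6q^3,\\
A&=\sum_{j\ge0}(j+1)w_j=1+2q+3q^2+\tfrac{205}{18}q^3,\\
B&=\sum_{j\ge0}jw_j\bigl(1-\varphi(\kappa_j)\bigr)=q+q^2+\tfrac{20}9q^3 .
\end{align*}
The function $A$ will count trees, and $B$ will count the loss.

\begin{lm}
\label{eigen}
There exist $\tau\in(0,1)$ and a positive continuous function $v$ on $[0,\tau]$
such that
\begin{equation}
\label{perron}
v(s)=\int_0^\tau\max(s,t)W(t)v(t)\,dt
\end{equation}
and $\int_0^\tau Bv^2<0.199\int_0^\tau Av^2$.
\end{lm}

\prf Put $g=bW-1=q^3(7-13q)/6$. The maximum over $q$ is attained at $q=21/52$, and
$0<g<0.02$ for $0\le s<1$. Let $y$ be the solution on $[0,1]$ of
$$
(b^2y')'=bgy,\qquad y(0)=1,\quad y'(0)=0 .
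$$
Then $y$ is increasing. With $\Xi(s)=\int_0^sbg$ we have
\begin{equation}
\label{xi}
\Xi\le b^2y'\le y\,\Xi\le0.02\,sby .
\end{equation}
As $b'=s$, this gives $y'/y\le0.02\,b'/b$. Hence $1\le y^2\le2^{0.04}<1.03$.

Let $v=by$. Then $v'(0)=0$ and $v''=(1+g)y=Wv$. The function $sv'-v=sby'-qy$ is
negative at $0$ and positive at $1$. Let $\tau$ be one of its zeros. The
right-hand side of~(\ref{perron}) has derivative $\int_0^sWv=v'(s)$, and its value
at $\tau$ is $\tau v'(\tau)=v(\tau)$. This proves~(\ref{perron}). At $\tau$ we have
$qy=\tau by'$, so $q(\tau)\le0.02$ by~(\ref{xi}), and $\tau>0.97$.

Expanding, and using $1-5q+5q^2=-(sqb)'$, we find
$$
b^2(A-5B)=-(sqb)'+r,\qquad r=\frac{q^3(23-46q+5q^2)}{18}\ge0 .
$$
Multiply by $y^2$ and integrate by parts. By~(\ref{xi}), the boundary term at
$\tau$ satisfies $\tau qby^2=\tau^2b^2yy'\le1.03\,\Xi(1)$. Also
$2sqbyy'\ge2s(q/b)\,\Xi\ge2s(q+q^2)\,\Xi$. Thus
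$$
\int_0^\tau(A-5B)v^2\ge\int_0^\tau\bigl(r+2s(q+q^2)\,\Xi\bigr)-1.03\,\Xi(1).
$$
The numbers $J_n=\int_0^1q^n\,ds$ satisfy $J_0=1$ and $J_n=\frac n{2n+1}J_{n-1}$.
Since $bg=(7q^3-20q^4+13q^5)/6$ and $q'=-s$, they give
\begin{align*}
\Xi(1)&=\tfrac16(7J_3-20J_4+13J_5)<0.007023,\\
\int_0^1r&=\tfrac1{18}(23J_3-46J_4+5J_5)>0.011319,\\
\int_0^12s(q+q^2)\,\Xi&=\int_0^1bg\,\bigl(q^2+\tfrac23q^3\bigr)\\
&=\tfrac1{18}(21J_5-46J_6-J_7+26J_8)>0.001403,\\
\int_0^1b^2B&=J_1-J_2+\tfrac19(11J_3-31J_4+20J_5)<0.20802 .
\end{align*}
On $[\tau,1]$ we have $q\le0.02$, so $r+2s(q+q^2)\,\Xi<0.0003$ there. The integral
of this function over $[\tau,1]$ is thus less than $10^{-5}$. Therefore
$$
\int_0^\tau(A-5B)v^2>0.011319+0.001403-10^{-5}-1.03\cdot0.007023>0.00547,
$$
while $\int_0^\tau Bv^2<1.03\cdot0.20802<0.2143$. It follows that
$\int_0^\tau Av^2>5.0255\int_0^\tau Bv^2$, and $5.0255\cdot0.199>1$.
\eop

\section{A colouring of trees}
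\label{colour}

In this section norms and inner products are those of $L^2[0,1]$. Let ${\cal B}$
be the convex set of step functions $u$ on $[0,1]$ such that $u\ge1$ and
$\int_0^1(u^2-1)\le\frac{11}4$.

Given $u\in{\cal B}$, cut $[0,1]$ into intervals $I_1=[0,t_1]$, $I_2=(t_1,t_2]$ and
$I_3=(t_2,1]$ by the conditions
$$
\int_{I_1}u^2=0.81,\qquad\int_{I_2}u^2=1.22 .
$$
The point $t_1$ exists because $u\ge1$. If $\int_{t_1}^1u^2<1.22$, we take $t_2=1$
instead, so that $I_3$ is empty. We associate with $u$ the two functions
$$
p=\begin{cases}
\frac{10}9u&\text{on }I_1,\\[2pt]
u&\text{on }I_2,\\[2pt]
\max\bigl(1,\frac67u\bigr)&\text{on }I_3,
\end{cases}
\qquad\qquad
\psi=\begin{cases}
4p&\text{on }I_1,\\[2pt]
1.85\,p&\text{on }I_2\cup I_3 .
\end{cases}
$$
Note that $\int_{I_1}p^2=1$.

The function $p$ again belongs to ${\cal B}$. Indeed, $p\ge1$, and
$p^2-1\le\frac{36}{49}(u^2-1)$ on $I_3$. The number $e=\int_{I_1\cup I_2}(u^2-1)$
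is at most $2.03$, so
$$
\int_0^1(p^2-1)\le e+0.19+\tfrac{36}{49}(2.75-e)\le2.22+\tfrac{36}{49}\cdot0.72<2.75 .
$$

We can therefore define $u_T,p_T\in{\cal B}$ and $\psi_T$ for all trees $T$ by
induction on the height. Put
$$
u_T=\tfrac12\bigl(p_{T_{00}}+p_{T_1}\bigr)
$$
if $T_{00}$ exists, and $u_T=1$ otherwise. Let $p_T$ and $\psi_T$ be the functions
associated with $u_T$. We think of $p_T$ as the colour of $T$. For trees $T$, $U$
put
$$
H(T,U)=\la p_T-1,\psi_U\ra-\|p_T\|^2,\qquad D(T,U)=\|p_T-p_U\|^2 .
$$

\begin{lm}
\label{range}
The values of $H$ lie in an interval of length $11/\sqrt2$. The values of $D$ lie
in $[0,11/2]$.
\end{lm}

\prf The function $z=p_T-1$ is nonnegative and satisfies $\|z\|^2\le\frac{11}4$.
The same is true of $p_U-1$, and this gives the claim for $D$. It also gives
$H\ge-\|p_T\|^2\ge-\frac{15}4$.

Let $p$, $\psi$ and the intervals $I_k$ be those of $U$. On $I_1$ we have
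$(\psi-2)^2\le16p^2-12$. Outside $I_1$, the positive part of $\psi-2$ satisfies
$(\psi-2)_+^2\le1.85^2(p^2-1)$. The integral of $p^2-1$ outside $I_1$ is at most
$\frac74+t_1$. Hence
$$
\|(\psi-2)_+\|^2\le16-12t_1+1.85^2\bigl(\tfrac74+t_1\bigr)<22 .
$$
The function $\sqrt{22}\,x-x^2$ increases on $[0,\sqrt{11}/2]$, so
$$
H(T,U)=\la z,\psi-2\ra-\|z\|^2-1\le\sqrt{22}\,\|z\|-\|z\|^2-1
\le\frac{11}{\sqrt2}-\frac{15}4 .
$$
This proves the claim for $H$.
\eop

In the next inequality the coefficients of $H$ add up to zero, and so do those
of $D$.

\begin{lm}
\label{key}
If $T_{00}$ and $U_{00}$ exist, then
\begin{equation}
\label{ineq}
\begin{split}
&H(T,U)-\tfrac12H(T_{00},U)-\tfrac12H(T_1,U)\\
{}+{}&H(U,T)-\tfrac12H(U_{00},T)-\tfrac12H(U_1,T)\\
{}+{}&\tfrac12D(T,U)-\tfrac14D(T_{00},T_1)-\tfrac14D(U_{00},U_1)\ \ge\ 0.256 .
\end{split}
\end{equation}
\end{lm}

\prf We write $u$, $p$, $\psi$, $t_k$, $I_k$ for the data of $T$ and put a bar over
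those of $U$. By symmetry we may assume that $t_1\le\bar t_1$. The parallelogram law
gives
$$
\tfrac12\|p_{T_{00}}\|^2+\tfrac12\|p_{T_1}\|^2-\tfrac14D(T_{00},T_1)=\|u\|^2,
$$
and similarly for $U$. So the left-hand side of~(\ref{ineq}) equals
$$
G=\|u\|^2+\|\bar u\|^2-\tfrac12\|p+\bar p\|^2
+\la p-u,\bar\psi\ra+\la\bar p-\bar u,\psi\ra .
$$
Write $u=(1+d)p$ and $\psi=\lambda p$. Then $d=-0.1$ on $I_1$, $d=0$ on $I_2$, and
$0\le d\le\frac16$ on $I_3$. In this notation,
\begin{gather*}
G=\int_0^1\bigl(\alpha p^2+\bar\alpha\bar p^2-\beta p\bar p\bigr),\\
\alpha=(1+d)^2-\tfrac12,\qquad\bar\alpha=(1+\bar d)^2-\tfrac12,\qquad
\beta=1+d\bar\lambda+\bar d\lambda .
\end{gather*}

On $(\bar t_1,1]$ we have $\lambda=\bar\lambda=1.85$ and $d,\bar d\in[0,\frac16]$.
For such $d$ one has $(1+1.85d)^2\le1+4d+2d^2=2\alpha$. Hence
$$
\beta\le(1+1.85d)(1+1.85\bar d)\le2\sqrt{\alpha\bar\alpha},
$$
and the integrand is nonnegative on this interval.

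On $\bar I_1=[0,\bar t_1]$ we have $\bar\alpha=0.31$, and
$\int_{\bar I_1}\bar p^2=1$. For any $c>0$, the inequality
$\beta p\bar p\le c\bar p^2+\beta^2p^2/(4c)$ now yields
\begin{equation}
\label{amgm}
G\ge0.31-c+\int_{\bar I_1}\Bigl(\alpha-\frac{\beta^2}{4c}\Bigr)p^2 .
\end{equation}
The interval $\bar I_1$ contains $I_1$, and on it the coefficients are as follows:
$$
\begin{array}{c|ccc}
&I_1&I_2\cap\bar I_1&I_3\cap\bar I_1\\ \hline
\alpha&0.31&0.5&0.5+2d+d^2\\
\beta&0.2&0.815&0.815+4d
\end{array}
$$

Suppose that $\bar t_1\le t_2$, and take $c=\frac13$. The coefficient of $p^2$
in~(\ref{amgm}) equals $0.28$ on $I_1$. On the rest of $\bar I_1$ it equals
$0.5-0.75\cdot0.815^2>0$. So $G\ge0.31-\frac13+0.28>0.256$.

Suppose that $\bar t_1>t_2$, and take $c=0.64$. Now $I_2\subset\bar I_1$ and
$\int_{I_2}p^2=1.22$. The coefficient of $p^2$ exceeds $0.294$ on $I_1$ and $0.24$
on $I_2$. It is positive on $I_3\cap\bar I_1$, because there
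$$
2.56\,\alpha-\beta^2=0.615775-1.4d-13.44d^2>0\qquad\bigl(0\le d\le\tfrac16\bigr).
$$
So $G\ge0.31-0.64+0.294+0.24\cdot1.22>0.256$.
\eop

\section{Proof of Theorem 1}
\label{pf1}

\subsection{The lower estimate for the density}

We prove that for every $m\ge1$,
\begin{equation}
\label{upper}
\iota_m<0.398\,m .
\end{equation}
Take $\tau$ and $v$ from Lemma~\ref{eigen}. Fix $\eta\in(0,1)$, and take $\nu$ and
$K_T$ from Lemmas~\ref{small} and~\ref{large}. Let $N$ be a large integer. All
variables of integration in this subsection range over $[0,\tau]$.

To {\em decorate} a forest is to declare each of its trees {\em large} or
{\em small}. These are only labels, and any tree may receive either of them. A
decorated forest with $n$ large trees has the form $R_0L_1R_1\ldots L_nR_n$, where
the $L_i$ are the large trees and the $R_i$ are runs of small trees, possibly
empty. For a run $R$ of $j$ trees put $w_R(s)=w_j(s)\prod_{T\in R}\nu(T)$. If
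$1\le n\le N$, the {\em weight} of the decorated forest is
$$
\int v(s_0)\,w_{R_0}(s_0)\prod_{i=1}^n
\Bigl(K_{L_i}(s_{i-1},s_i)\,w_{R_i}(s_i)\Bigr)\,v(s_n)\,ds_0\ldots ds_n .
$$
Otherwise its weight is zero. Let $f(\Phi)$ be the sum of the weights of all
decorations of $\Phi$.

Fix $1\le n\le N$ and an index $i$. Sum over everything to the left of $R_i$ and
integrate over $s_0,\ldots,s_{i-1}$. By Lemma~\ref{large} and repeated use
of~(\ref{perron}), this produces the factor $v(s_i)$. The same happens on the right.
So the decorated forests with $n$ large trees and $R_i=R$ have total weight
$\int w_Rv^2$. All decorated forests with $n$ large trees have total weight
$C=\int Wv^2$, and those in which $L_i$ is trivial have total weight $\eta C$. Hence
$Z(f)=NC$ and
$$
V(f)=\sum_{n=1}^N\Bigl(nC+(n+1)\int(A-W)v^2\Bigr)=\frac{N^2}2\int Av^2+O(N).
$$

Now we estimate $S(f)$. Its terms correspond to forests $\Psi$ with a chosen
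nontrivial tree $T=T'\cat T''$. The term is $\min(f(\Psi),f(\Phi))$, where $\Phi$ is
obtained by replacing $T$ with $T',T''$. Fix a decoration of all the other trees.
Let $f_{\rm s}$ and $f_{\rm l}$ be the weights of $\Psi$ with $T$ small and large,
respectively. Let $f_{\rm ss}$, $f_{\rm sl}$, $f_{\rm ls}$, $f_{\rm ll}$ be the
weights of $\Phi$ for the four ways to decorate $T'$ and $T''$. Then
$\min(f(\Psi),f(\Phi))$ is at least the sum of
$$
\min(f_{\rm l},\,f_{\rm ll}+f_{\rm sl}+f_{\rm ls})+\min(f_{\rm s},f_{\rm ss})
$$
over all decorations of the other trees.

The first minimum equals $f_{\rm l}$, unless $T$ is one of exactly $N$ large trees.
Indeed, the three terms of~(\ref{split}) contribute at most $f_{\rm ll}$,
$f_{\rm sl}$ and $f_{\rm ls}$, since $w_0=1$ and $qw_j\le w_{j+1}$. The large trees
of forests with $n=N$ contribute $NC$ to $V(f)$. The trivial large trees contribute
$\frac{N^2}2\eta C+O(N)$.

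For the second minimum, let $T$ lie in a run of $j$ small trees. The integrands
defining $f_{\rm s}$ and $f_{\rm ss}$ differ only in that the factor $\nu(T)$
becomes $\kappa_j\nu(T')\nu(T'')$. The minimum of the integrals is at least the
integral of the minimum. Now sum over $T$, with the rest of the decorated forest
fixed. By Lemma~\ref{small}, at each point of the domain of integration we recover
at least the fraction $\varphi(\kappa_j)-\eta$ of the corresponding contribution
to $V(f)$.

Adding the losses, we obtain
\begin{align*}
V(f)-S(f)&\le\frac{N^2}2\Bigl(\eta C+\int\bigl(B+\eta(A-W)\bigr)v^2\Bigr)+O(N)\\
&=\frac{N^2}2\int(B+\eta A)v^2+O(N).
\end{align*}
Apply Lemma~\ref{level}, let $N\to\infty$, and then let $\eta\to0$. This gives
$\iota_m\le2m\int Bv^2\big/\int Av^2$, and~(\ref{upper}) follows from
Lemma~\ref{eigen}. For $m=1$ it says that $\delta>3.602$.

\subsection{The upper estimate for the density}

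Let $Y$ be a finite nonempty set of vertices of the Cayley graph in the generators
$x_0$, $x_1$. It lies in a ball of some radius $k$. The graph is vertex-transitive,
so we may choose the centre of this ball. We take the marked forest with $k+5$
trees on each side of the marked one, all of its leaves having depth $k+5$.

One move of Proposition~\ref{rules} changes the number of trees on either side of
the marker, and the depth of each leaf, by at most one. Thus the vertices of $Y$
and their neighbours are marked forests with at least four trees on each side of
the marker and with all leaves at depth at least four. All subtrees mentioned below
therefore exist.

Number the trees of a marked forest $y$ by consecutive integers, giving the marked
tree the number $0$. A {\em position} is a symbol $i_w$, where $i$ is an integer and
$w$ is a binary word, omitted if empty. Let $y[i_w]$ be the subtree with address $w$
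in the tree number $i$.

Let $\sigma y$ and $\mu y$ be the ends of the edges from $y$ labelled by $x_0^{-1}$
and $x_1^{-1}$. By Proposition~\ref{rules}, for a position $I$ we have
$(\sigma y)[I]=y[I^\sigma]$ and $(\mu y)[I]=y[I^\mu]$, where
\begin{gather*}
(i_w)^\sigma=(i+1)_w,\qquad(0_{0w})^\mu=0_w,\qquad(0_{1w})^\mu=1_w,\\
(i_w)^\mu=i_w\quad(i<0),\qquad(i_w)^\mu=(i+1)_w\quad(i>0).
\end{gather*}
For two ordered pairs of positions we write $\sg$ or $\mg$ if one of them is the
image of the other under the corresponding rule. Put
$$
a_0=\frac{|\sigma Y\setminus Y|}{|Y|},\qquad a_1=\frac{|\mu Y\setminus Y|}{|Y|}.
$$
By the symmetric property, $|\partial_*Y|/|Y|=2(a_0+a_1)$.

Let $h$ be a function of two trees whose values lie in an interval of length $\ell$.
Denote by $h_Y(I,J)$ the average of $h(y[I],y[J])$ over $y\in Y$. Then
$h_Y(I^\sigma,J^\sigma)$ is the average of the same function over $\sigma Y$. The
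sets $\sigma Y\setminus Y$ and $Y\setminus\sigma Y$ both have $a_0|Y|$ elements. So a
step $\sg$ changes $h_Y$ by at most $a_0\ell$. Likewise a step $\mg$ changes it by at
most $a_1\ell$.

We use the following chains, in which $\bar1$ and $\bar2$ stand for $-1$ and $-2$:
\begin{align*}
&(\bar1_{00},1)\sg(0_{00},2)\mg(0_0,3)\mg(0,4)\sg(\bar1,3)\mg(\bar1,2)\mg(\bar1,1),\\
&(\bar1_1,1)\sg(0_1,2)\mg(1,3)\sg(0,2)\sg(\bar1,1),\\
&(\bar1,1_{00})\sg(\bar2,0_{00})\mg(\bar2,0_0)\mg(\bar2,0)\sg(\bar1,1),\\
&(\bar1,1_1)\sg(\bar2,0_1)\mg(\bar2,1)\sg(\bar1,2)\mg(\bar1,1),\\
&(i_{00},i_1)\sg(0_{00},0_1)\mg(0_0,1)\mg(0,2)\sg(\bar1,1)\qquad(i=\pm1).
\end{align*}
The first four chains together have nine steps of each kind. The two chains in the
last line together have four steps of each kind.

Apply Lemma~\ref{key} to $T=y[-1]$ and $U=y[1]$, and average over $y\in Y$. The first
line of~(\ref{ineq}) is estimated by the first two chains, with $h=H$. The second
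line is estimated by the next two chains, with the arguments of $H$ interchanged.
The third line is estimated by the last two chains, with $h=D$. By
Lemma~\ref{range},
$$
0.256\le\Bigl(\frac92\cdot\frac{11}{\sqrt2}+\frac44\cdot\frac{11}2\Bigr)(a_0+a_1)
\le40.6\,(a_0+a_1).
$$
As $Y$ was arbitrary, $\iota_1\ge0.512/40.6>\frac1{80}$. Hence $\delta<3.9875$, and
Theorem~\ref{main} is proved.

\section{Proof of Theorem 2}
\label{pf2}

Guba~\cite[Theorem 2]{Gu25} showed that the density in the generators $x_0$, $x_1$,
$x_2$ exceeds $5$, and his proof gives $5.0008$. The next result improves this
bound and determines the order of growth of $\iota_m$.

\begin{thm}
\label{many}
For every $m\ge1$, the Cheeger constant of $F$ in the generators $x_0,\ldots,x_m$
satisfies
$$
\frac{m+1}{160}<\iota_m<0.398\,m .
$$
In particular, the density in the generators $x_0$, $x_1$, $x_2$ exceeds $5.204$.
\end{thm}

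\prf The right-hand inequality is~(\ref{upper}). For the left-hand one, fix
$0\le i<j\le m$. The assignment $x_0\mapsto x_i$, $x_k\mapsto x_{j+k-1}$ $(k\ge1)$
respects the defining relations. It takes distinct normal forms to distinct normal
forms, so it is injective on $M$, and hence on $F=MM^{-1}$. Thus the edges labelled
by $x_i^{\pm1}$ and $x_j^{\pm1}$ form a disjoint union of copies of the Cayley graph
in the standard generators.

It follows that every finite set $Y$ has at least $\iota_1|Y|$ external edges with
these labels. Sum over all pairs $i<j$. Each external edge is counted $m$ times, so
$m|\partial_*Y|\ge\binom{m+1}2\iota_1|Y|$. Therefore
$\iota_m\ge\frac{m+1}2\,\iota_1>\frac{m+1}{160}$.
\eop

A {\em pure evacuation scheme} assigns to each vertex of a Cayley graph an infinite
path starting there, so that each directed edge is used at most once in total.
By~\cite[Theorem 1]{Gu22}, an infinite finitely generated group has such a scheme
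for a given generating set exactly when the Cheeger constant is at least $1$.
Theorem~\ref{many} shows that $F$ has one for $\{x_0,\ldots,x_m\}$ whenever
$m\ge159$. It does not settle the case $m=3$, which is raised at the end
of~\cite{Gu25}.

We have not found the exact value of the density in the standard generators, and we
do not expect either constant in Theorem~\ref{main} to be optimal.

\begin{thebibliography}{99}

\bibitem{BB05} J.\,M. Belk, K.\,S. Brown. Forest diagrams for elements of
Thompson's group $F$. {\em Internat. J. Algebra Comput.} 15 (2005), 815--850.

\bibitem{BS83} Y. Benyamini, Y. Sternfeld. Spheres in infinite-dimensional normed
spaces are Lipschitz contractible. {\em Proc. Amer. Math. Soc.} 88 (1983), 439--445.

\bibitem{CFP} J.\,W. Cannon, W.\,J. Floyd, W.\,R. Parry. Introductory notes on
Richard Thompson's groups. {\em Enseign. Math.} (2) 42 (1996), 215--256.

\bibitem{CG} E. Casini, K. Goebel. Why and how much Brouwer's fixed point theorem
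fails in noncompact setting? {\em Milan J. Math.} 78 (2010).

\bibitem{GK} K. Goebel, W.\,A. Kirk. {\em Topics in Metric Fixed Point Theory.}
Cambridge University Press, 1990.

\bibitem{Gu04} V.\,S. Guba. On the properties of the Cayley graph of Richard
Thompson's group $F$. {\em Internat. J. Algebra Comput.} 14 (2004), 677--702.

\bibitem{Gu22} V.\,S. Guba. Evacuation schemes on Cayley graphs and non-amenability
of groups. arXiv:2112.09812.

\bibitem{Gu25} V.\,S. Guba. Cayley graphs of R.\,Thompson's group $F$: new estimates
for the density. {\em J. Comb. Algebra} 9 (2025), 145--168; arXiv:2210.12304.

\bibitem{Ju} K. Juschenko. A note on non-amenability of Thompson's group $F$.
arXiv:2612.04474.

\bibitem{KL} S. Kim, Y. Lodha. A note on the proof of nonamenability of $F$.
arXiv:2610.18360.

\bibitem{OAI} OpenAI. Thompson's group $F$ is nonamenable. Preprint, 23 September
2026, github.com/openai/math.

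\bibitem{Pr26} T. Prellberg. Cayley-graph density of Thompson's group $F$: local
deletions and finite-window bounds. arXiv:2609.12290.

\end{thebibliography}

\end{document}
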